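\documentclass[letterpaper,11pt]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[breaklinks,colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\A{{\mathbb A}}
\def\cO{\mathcal{O}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\fm{\mathfrak{m}}
\def\fp{\mathfrak{p}}
\def\ov{\overline}
\newcommand{\llb}{[\negthinspace[}
\newcommand{\rrb}{]\negthinspace]}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\lct}{lct}
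\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\jetcodim}{jet-codim}

\title{A sharp bound for the volume of a set of arcs through a singular point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 13H15, 14E18; Secondary 13A18, 14B05}
\keywords{Arc space, volume, jet-codimension, Rees valuation, Mather discrepancy}

\begin{document}

\maketitle

\section{Introduction}

In this paper we prove a sharp inequality between the volume and the
jet-codimension of a set of arcs through a point of an arbitrary variety.
The problem is local, so we let $X=\Spec(R)$ be an affine variety of
dimension $n\ge 1$ over an algebraically closed field $k$, of any
characteristic, and we fix a closed point $x\in X$ with ideal $\fm$.

We write $X_\infty$ for the arc scheme of $X$, $\pi_m\colon X_\infty\to X_m$
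for the truncation maps, and $X_\infty(x)$ for the set of arcs based at $x$.
Given a nonempty subset $C\subseteq X_\infty(x)$, put
$\ord_C(f)=\min_{\gamma\in C}\ord_\gamma(f)$ and
$\fb_m(C)=\{f\in R\mid \ord_C(f)\ge m\}$. Following de Fernex and
Musta\c t\u a \cite{dFM15}, the \emph{volume} of $C$ is
\[
\vol(C)=\lim_{m\to\infty}\frac{\ell(R/\fb_m(C))}{m^n/n!}.
\]
When $C$ is closed and irreducible, its \emph{jet-codimension} is
\[
\jetcodim(C)=\lim_{m\to\infty}\big((m+1)n-\dim\ov{\pi_m(C)}\big),
\]
and for general $C$ one takes the minimum over the irreducible components of
$\ov C$. The main result of \cite{dFM15} says that if $k$ has characteristic
zero and $X$ is Cohen--Macaulay, then
\begin{equation}\label{eq:dFM}
\vol(C)\cdot\jetcodim(C)^n\ge n^n .
\end{equation}

We will see that neither hypothesis is needed, and that $n^n$ is the best
constant only when $X$ has a \emph{smooth branch} at $x$, that is, a minimal
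prime $\fp\subset\widehat{\cO_{X,x}}$ with regular quotient. The improvement
is governed by the following invariant. Let $E_1,\dots,E_l$ be the prime
divisors over $x$ on the normalized blow-up of $\fm$. We call
$v_i=\ord_{E_i}/\ord_{E_i}(\fm)$ the \emph{normalized Rees valuations} at
$x$, and we set
\[
\mu_x(X):=\min_{1\le i\le l}\vol(v_i).
\]
This is a real number $\ge 1$. If $l=1$, then it is the multiplicity of $X$
at $x$. Here is our main result.

\begin{thm}\label{t:main}
Let $X$ be any variety of dimension $n$, in any characteristic. For every
subset $C\subseteq X_\infty(x)$ of finite jet-codimension, we have
\[
\vol(C)\cdot\jetcodim(C)^n\ \ge\ \Big(2-\frac{1}{\mu_x(X)}\Big)\, n^n .
\]
\end{thm}

The constant is optimal. For every $n\ge 2$ and every rational number
$\mu\ge 1$, equality holds for some $C$ on an $n$-dimensional hypersurface
with $\mu_x(X)=\mu$ (Example~\ref{e:sharp} treats $\mu>1$, and $\A^n$ gives
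$\mu=1$). To state the consequences for a given singularity, let $c_x(X)$ be
the infimum of $\vol(C)\cdot\jetcodim(C)^n/n^n$ over all $C$ as in the theorem.

\begin{cor}\label{c:constant}
With the above notation, the following hold.
\begin{enumerate}
\item[(i)] We have $c_x(X)\ge 1$, with equality if and only if $X$ has a
smooth branch at $x$.
\item[(ii)] If every irreducible component of the tangent cone at $x$, with
its reduced structure, has degree at least $d$, then $c_x(X)\ge 2-1/d$. In
particular, $c_x(X)\ge 3/2$ unless one of the components is a linear space.
\item[(iii)] In characteristic zero, $2-1/\mu_x(X)\le c_x(X)\le\mu_x(X)$.
\end{enumerate}
\end{cor}

The bound in (ii) is attained for all $n\ge2$ and all $d$. We can also
describe the irreducible sets for which \eqref{eq:dFM} is an equality. For a
smooth branch $\fp$ and an integer $s\ge1$, let $C_s(\fp)$ be the set of arcs
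that lie on this branch and have order at least $s$ along $\fm$.

\begin{thm}\label{t:equality}
A closed irreducible set $C\subseteq X_\infty(x)$ of finite jet-codimension
satisfies $\vol(C)\cdot\jetcodim(C)^n=n^n$ if and only if $C=C_s(\fp)$ for
some smooth branch $\fp$ and some $s\ge 1$.
\end{thm}

Theorem~\ref{t:main} has a counterpart for ideals. If $E$ is a prime divisor
on a smooth variety $Y$ with a birational morphism $f\colon Y\to X$, its
Mather log discrepancy is $\widehat a_E(X)=\ord_E(\Jac_f)+1$. The Mather log
canonical threshold of an ideal $\fa$ is
$\widehat{\lct}(\fa)=\inf_E\widehat a_E(X)/\ord_E(\fa)$, see \cite{Ish13}.

\begin{cor}\label{c:ideals}
For every $\fm$-primary ideal $\fa\subset R$, the Hilbert--Samuel
multiplicity of $\fa$ satisfies
\[
e(\fa)\cdot\widehat{\lct}(\fa)^n\ \ge\ \Big(2-\frac{1}{\mu_x(X)}\Big)\, n^n .
\]
\end{cor}

On a smooth variety this is the inequality of de Fernex, Ein and
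Musta\c t\u a \cite{dFEM04}, whose analogue for $F$-pure thresholds is due to
Takagi and Watanabe \cite{TW04}. With the constant $n^n$, it was extended to
Cohen--Macaulay varieties in characteristic zero in
\cite[Theorem~1.4]{dFM15}, and \eqref{eq:dFM} was deduced from there. Other
work has gone in two directions. At smooth points, there is the refinement by
mixed multiplicities of Demailly and Pham \cite{DP14}, whose equality case is
described in \cite{Bai26}. At klt points, Li \cite{Li18} and Liu \cite{Liu18}
use the usual log discrepancy in place of the Mather one. The best constant is
then the normalized volume of the singularity, which is smaller than $n^n$ at
singular points. Corollary~\ref{c:constant} shows that for Mather
discrepancies, singularities move the constant the other way.

Our proof uses neither \cite{dFEM04} nor degeneration to monomial ideals.
We treat the parameter $t$ of the arcs as an additional variable, and we freeze
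the initial coefficients of the generic arc of $C$, one coordinate at a time.
This turns $\ord_C$ into a valuation on $X\times\A^1$ that lies over a
monomial valuation, and the change of volume is easy to control. We then
move this valuation until it comes from a Rees valuation of $\fm$, by means of
the following result. For $r>0$, we denote by $w_r$ the monomial valuation on
$k[t,z_1,\dots,z_n]$ with $w_r(t)=1$ and $w_r(z_j)=r$ for all $j$.

\begin{thm}\label{t:segment}
Let $A$ be a domain that is a finite extension of $k[t,z_1,\dots,z_n]$, and
let $0<r_0\le r_1$ be rational numbers. For every extension $v_1$ of $w_{r_1}$
to $\Frac(A)$, there is an extension $v_0$ of $w_{r_0}$, with the same center
on $\Spec(A)$, such that
\[
\frac{1}{r_1^{\,n-1}\vol(v_1)}-\frac{1}{r_0^{\,n-1}\vol(v_0)}\ \le\ r_1-r_0 .
\]
\end{thm}

The model for this statement is the case of surfaces, where the inverse of the
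volume behaves like an electrical resistance in the dual graph (at a smooth
point it is the skewness of \cite{FJ04}). In higher dimensions we rely on
Okounkov cones, as developed in \cite{LM09,KK12,KK14} and used for volumes of
valuations in, for instance, \cite{BLQ24}. We combine them with a moment
estimate for log-concave functions of a kind that is classical in reliability
theory \cite{BMP63}. Arguments that handle one coordinate at a time also occur,
at smooth points, in \cite{Bai26} and in the work of Pham discussed there.

The paper has three further sections. Section~\ref{s:volumes} contains the
facts about volumes and convex cones that we need. In Section~\ref{s:monomial}
we prove Theorem~\ref{t:segment} and study the invariant $\mu_x(X)$. The
remaining statements are proved in Section~\ref{s:arcs}.

\section{Volumes of valuations and convex cones}\label{s:volumes}

Let $A$ be a finitely generated domain of dimension $d$ over $k$. In this
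section, a \emph{valuation on $A$} is a real valuation $v$ of $\Frac(A)$,
trivial on $k$ and nonnegative on $A$, whose center is a closed point.
For $\lambda\in\R$ we put
\[
\fb_\lambda(v)=\{f\in A\mid v(f)\ge\lambda\},\qquad
h_v(\lambda)=\dim_k A/\fb_\lambda(v),\qquad
\vol(v)=\lim_{\lambda\to\infty}\frac{h_v(\lambda)}{\lambda^d/d!}.
\]
The limit exists and is finite, as it is for every graded sequence of ideals
cosupported at a point of a variety \cite{Cut14}. We write $\gr_vA$ for the
associated graded domain.

Two operations leave the volume unchanged. The first is the \emph{Gauss
extension} $v^+$ of $v$ to $A[t]$, given by
$v^+(\sum_i f_it^i)=\min_i(v(f_i)+i)$. We have
$h_{v^+}(\lambda)=\sum_{i\ge0}h_v(\lambda-i)$, and therefore
$\vol(v^+)=\vol(v)$. The second is \emph{base change} to an algebraically
closed field $k'\supseteq k$. The ideals $\fb_\lambda(v)\otimes_kk'$ are the
valuation ideals of a valuation on $A\otimes_kk'$, because
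$(\gr_vA)\otimes_kk'$ is a domain, and this valuation has the same function
$h_v$.

\begin{lem}\label{l:compare}
Let $v\le v'$ be integer-valued valuations on $A$ with the same center, and let
$z\in A$ be a nonzero element vanishing at this center. Then
\[
v'(z)\cdot\vol(v')\le v(z)\cdot\vol(v).
\]
\end{lem}

\begin{proof}
Put $a=v(z)$ and $a'=v'(z)$. Since $(\fb_m(v):z)=\fb_{m-a}(v)$, we have
\[
\dim_kA/(\fb_m(v)+(z))=h_v(m)-h_v(m-a),
\]
and similarly for $v'$. The inclusion $\fb_m(v)\subseteq\fb_m(v')$ thus gives
$h_{v'}(m)-h_{v'}(m-a')\le h_v(m)-h_v(m-a)$. Summing over $1\le m\le M$, we get
\[
\sum_{i=0}^{a'-1}h_{v'}(M-i)\le\sum_{i=0}^{a-1}h_v(M-i).
\]
Now divide by $M^d/d!$ and let $M$ go to infinity.
\end{proof}

The next lemma is a standard application of Okounkov's method. We give the
argument in order to have it in the exact form that we use. Let
$\Lambda\subset\R^d$ be a lattice containing $\Z^d$ with index $\iota$,
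endowed with a total group order. Let $\nu\colon\Frac(A)^*\to\Lambda$ be a
surjective valuation, trivial on $k$, with residue field $k$, and let
$\Sigma\subseteq\R^d$ be the closed convex cone spanned by
$\Gamma=\nu(A\smallsetminus\{0\})$.

\begin{lem}\label{l:okounkov}
Let $v$ be a valuation on $A$ and $\ell$ a linear form on $\R^d$. If
$v(f)\le\ell(\nu(f))$ for all nonzero $f\in A$, then
\[
\vol(v)\ge\iota\int_\Sigma e^{-\ell}.
\]
If $v(f)=\ell(\nu(f))$ for all nonzero $f\in A$, then this is an equality.
\end{lem}

\begin{proof}
Let $N(\lambda)$ be the number of $\eta\in\Gamma$ with $\ell(\eta)<\lambda$,
and for each such $\eta$ choose $f_\eta\in A$ with $\nu(f_\eta)=\eta$. If $f$
is a nontrivial linear combination of the $f_\eta$, then $\nu(f)$ is one of
these $\eta$, so $v(f)<\lambda$. Hence $N(\lambda)\le h_v(\lambda)$. Suppose
that $v=\ell\circ\nu$, and let $W\subseteq A$ be a linear complement of
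$\fb_\lambda(v)$. As the residue field of $\nu$ is $k$, the set
$\nu(W\smallsetminus\{0\})$ has $\dim_kW$ elements, and $\ell<\lambda$ on this
set. In this case we conclude that $N(\lambda)=h_v(\lambda)$.

It remains to find the growth of $N(\lambda)$. Let
$\Delta=\Sigma\cap\{\ell<1\}$, and let $|\Delta|$ be its Lebesgue measure. If
$\Gamma'\subseteq\Gamma$ is a finitely generated semigroup that generates
$\Lambda$ as a group, then $\Gamma'$ contains all points of $\Lambda$ in some
translate of the cone spanned by $\Gamma'$ \cite[Theorem~1.4]{KK12}. These
cones exhaust the interior of $\Sigma$, so
$\liminf N(\lambda)/\lambda^d\ge\iota|\Delta|$. In particular, $|\Delta|$ is
finite. Being convex with nonempty interior, $\Delta$ is then bounded, and by
counting the points of $\Lambda$ in $\lambda\Delta$ we obtain
$\lim N(\lambda)/\lambda^d=\iota|\Delta|$. Finally,
$d!\,|\Delta|=\int_\Sigma e^{-\ell}$ by homogeneity.
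\end{proof}

We now come to the convex-geometric estimate behind Theorem~\ref{t:segment}.
We write the points of $\R\times\R^n$ as $(b,\alpha)$, and we put
$|\alpha|=\alpha_1+\dots+\alpha_n$, whatever the signs of the $\alpha_j$.

\begin{lem}\label{l:convex}
Let $\Sigma\subseteq\R\times\R^n$ be a closed convex cone containing
$\R_{\ge0}^{n+1}$, and let
\[
I(r)=\int_\Sigma e^{-b-r|\alpha|}\,db\,d\alpha .
\]
If $0<r_0\le r_1$ and both $I(r_0)$ and $I(r_1)$ are finite, then
\[
\frac1{r_1^{\,n-1}I(r_1)}-\frac1{r_0^{\,n-1}I(r_0)}\le r_1-r_0 .
\]
\end{lem}

\begin{proof}
For $b\in\R$, let $M(b)$ be the integral of $e^{-|\alpha|}$ over the slice
$\{\alpha\mid(b,\alpha)\in\Sigma\}$. Put $a=1/r$. Rescaling $\Sigma$ by the
factor $r$ gives
\[
r^nI(r)=U(a):=a\int_\R e^{-ab}M(b)\,db .
\]
Since $\Sigma$ contains $\R^{n+1}_{\ge0}$, the function $M$ is nondecreasing
and $M(0)\ge1$. It is finite everywhere, because $I(r_0)$ is finite, and it is
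log-concave by Pr\'ekopa's theorem that marginals of log-concave functions are
log-concave \cite{Pre73}. Therefore
\begin{equation}\label{eq:submult}
M(-u-u')\le M(0)\,M(-u-u')\le M(-u)\,M(-u')\qquad\text{for } u,u'\ge0 .
\end{equation}

The function $U$ is finite and continuous on $[1/r_1,1/r_0]$. In the interior
of this interval it is differentiable, with
\[
aU'(a)=a\int_\R(1-ab)\,e^{-ab}M(b)\,db .
\]
The part of this integral over $b\ge0$ is at most $0$. Indeed,
$(1-ab)M(b)\le(1-ab)M(1/a)$ by monotonicity, and
$\int_0^\infty(1-ab)e^{-ab}\,db=0$. To bound the other part, let
$J=a\int_0^\infty e^{au}M(-u)\,du$. By \eqref{eq:submult},
\[
a^2\int_0^\infty u\,e^{au}M(-u)\,du
=a^2\int_0^\infty\!\!\int_0^\infty e^{a(u+u')}M(-u-u')\,du\,du'\le J^2 .
\]
Hence $aU'\le J+J^2$. As $M\ge 1$ on $\R_{\geq 0}$, we also have $U\ge1+J$,
and thus $aU'\le U(U-1)$. We conclude that
\[
\frac{d}{dr}\,\frac1{r^{n-1}I(r)}=-a^2\,\frac{d}{da}\,\frac1{aU}
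=\frac{U+aU'}{U^2}\le1 ,
\]
and the lemma follows by integration.
\end{proof}

\section{Extensions of monomial valuations}\label{s:monomial}

We begin with the proof of Theorem~\ref{t:segment}. Note that if $A$ is as in
the theorem, then every extension of $w_r$ is nonnegative on $A$ and is
centered at one of the finitely many closed points over the origin. Its volume
is at least $\vol(w_r)=r^{-n}$.

\begin{proof}[Proof of Theorem~\ref{t:segment}]
Let $K=\Frac(A)$, $z=z_1$, and $\kappa=k(z_2/z_1,\dots,z_n/z_1)$. The
valuation $w_r$ is trivial on $\kappa$, and on $\kappa[t,z]$ it is the monomial
valuation with weights $(1,r)$. Let $B$ be the integral closure of
$\kappa[t,z]$ in $K$. Then $A\subseteq B$, and $\Spec(B)$ is a normal surface
over $\kappa$.

Since $r_1$ is rational, $v_1$ is a divisorial valuation over this surface.
By resolution of singularities for excellent surfaces \cite{Lip78}, followed by
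blow-ups of closed points, there is a proper birational morphism
$T\to\Spec(B)$ such that $T$ is regular, $\divi(tz)$ has simple normal crossing
support, and $v_1$ is proportional to the order of vanishing along a component
of $\divi(tz)$. To each component $D$ of $\divi(tz)$ we attach the slope
\[
r(D)=\ord_D(z)/\ord_D(t)\in[0,\infty].
\]
Blowing up a point where two components meet creates a component whose vector
$(\ord(t),\ord(z))$ is the sum of their vectors. As $r_0$ is rational, after
finitely many such blow-ups we may assume that
\begin{equation}\label{eq:nojump}
\text{no two components $D,D'$ with $r(D)<r_0<r(D')$ meet.}
\end{equation}

Call a component $D$ \emph{admissible} if $r_0\le r(D)<\infty$ and
$v_D:=\ord_D/\ord_D(t)$ extends $w_{r(D)}$. In that case, put
$g(D)=1/(r(D)^{n-1}\vol(v_D))$, the volume being computed on $A$. The component
corresponding to $v_1$ is admissible, and there are only finitely many
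components. It is therefore enough to prove the following claim: \emph{if $D'$
is admissible and $r(D')>r_0$, then there is an admissible $D$ with
$r(D)<r(D')$, such that $v_D$ and $v_{D'}$ have the same center on $\Spec(A)$
and}
\begin{equation}\label{eq:edge}
g(D')-g(D)\le r(D')-r(D).
\end{equation}

The curve $D'$ lies over the origin of $\Spec\kappa[t,z]$, so it is proper over
$\kappa$. Write $r(D')=p/q$. Because $v_{D'}$ extends $w_{p/q}$, the function
$\varphi=z^q/t^p$ restricts to a rational function on $D'$ that is
transcendental over $\kappa$. This restriction has a pole at some closed point
$P$. Then $P$ lies on a component $D$ of $\divi(tz)$ with $\ord_D(\varphi)<0$,
which means that $r(D)<r(D')$. By \eqref{eq:nojump} we have $r(D)\ge r_0>0$.
Hence $D$ also lies over the origin, and both $D$ and $D'$ are contracted to the
image of $P$ in $\Spec(B)$. In particular, $v_D$ and $v_{D'}$ have the same
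center on $\Spec(A)$.

Let $y,y'\in\cO_{T,P}$ be local equations for $D,D'$. For $f\in K^*$, put
\[
i(f)=\ord_D(f),\qquad i'(f)=\ord_P\big((f/y^{i(f)})|_D\big).
\]
Then $(i,i')$ is a valuation onto $\Z^2$, ordered lexicographically, with
residue field $\kappa(P)$. We have
\begin{equation}\label{eq:flag}
\ord_{D'}(f)\le i'(f)\qquad\text{for all nonzero } f\in\cO_{T,P}.
\end{equation}
Equality holds for $f=t$ and $f=z$, since up to units these are monomials in
$y,y'$. As $r(D)\ne r(D')$, the values of $(i,i')$ at $t$ and at $z$ are
linearly independent. Distinct monomials in $t,z$ thus have distinct values,
and the value of a polynomial in $\kappa[t,z]$ is the least value of one of its
monomials. Looking at the first coordinate, we see that $\ord_D$ is monomial on
$\kappa[t,z]$. This shows that $D$ is admissible.

Consider the lexicographic monomial valuation of $\kappa$ in the variables
$z_2/z_1,\dots,z_n/z_1$, and extend it to the finite extension $\kappa(P)$. The
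extension has residue field $k$, and its value group is free of rank $n-1$.
Composing it with $(i,i')$, we obtain a valuation $\nu$ of $K$ with residue
field $k$, whose value group $\Lambda$ is free of rank $n+1$. The elements
$\nu(t),\nu(z_1),\dots,\nu(z_n)$ are linearly independent. We use them as a
basis to identify $\Lambda\otimes\R$ with $\R\times\R^n$. Then $\Lambda$
contains $\Z^{n+1}$ with some index $\iota\ge1$, and the closed convex cone
$\Sigma$ spanned by $\nu(A\smallsetminus\{0\})$ contains $\R^{n+1}_{\ge0}$.

Both $i$ and $i'$ are linear functions of $\nu$, and they vanish on $\kappa^*$.
Let $\ell_r(b,\alpha)=b+r|\alpha|$. Evaluating at $t,z_1,\dots,z_n$, we find
\[
i/\ord_D(t)=\ell_{r(D)}\circ\nu,\qquad i'/\ord_{D'}(t)=\ell_{r(D')}\circ\nu .
\]
Since $A\subseteq\cO_{T,P}$, it follows from \eqref{eq:flag} that on $A$ we
have $v_D=\ell_{r(D)}\circ\nu$ and $v_{D'}\le\ell_{r(D')}\circ\nu$. In the
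notation of Lemma~\ref{l:convex}, Lemma~\ref{l:okounkov} gives
\[
\vol(v_D)=\iota\, I(r(D)),\qquad\vol(v_{D'})\ge\iota\, I(r(D')).
\]
By Lemma~\ref{l:convex} we get $g(D')-g(D)\le(r(D')-r(D))/\iota$, which implies
\eqref{eq:edge}.
\end{proof}

We return to the variety $X=\Spec(R)$ and the point $x$. Fix elements
$y_1,\dots,y_N\in\fm$ that generate $R$ as a $k$-algebra, and let
$u_1,\dots,u_n$ be general $k$-linear combinations of them. Then
\begin{equation}\label{eq:noether}
\text{$R$ is finite over $S=k[u_1,\dots,u_n]$, and $(u_1,\dots,u_n)R_\fm$ is a
reduction of $\fm R_\fm$.}
\end{equation}
Over a neighborhood of $x$, the normalized blow-up of $\fm$ is therefore the
normalization in $k(X)$ of the blow-up of the origin in $\Spec(S)$. It follows
that \emph{the normalized Rees valuations at $x$ are exactly the extensions to
$k(X)$, with center $x$, of the valuation $\ord_0$ of $S$.}

\begin{rmk}\label{r:basechange}
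The invariant $\mu_x(X)$ does not change if $k$ is replaced by a larger
algebraically closed field. Indeed, the normalized blow-up commutes with such an
extension and the divisors $E_i$ remain integral, so each normalized Rees
valuation is replaced by its base change.
\end{rmk}

\begin{prop}\label{p:rees}
Let $v$ be a normalized Rees valuation at $x$.
\begin{enumerate}
\item[(i)] There is an irreducible component $V$ of the tangent cone at $x$,
taken with its reduced structure, such that $\vol(v)\ge\deg(V)$. In particular,
$\vol(v)\ge1$.
\item[(ii)] If $\vol(v)=1$, then $v$ is the restriction to $R$ of the order
function of $\widehat{\cO_{X,x}}/\fp$ for a smooth branch $\fp$.
\end{enumerate}
Conversely, for every smooth branch $\fp$ we have
$\widehat{\cO_{X,x}}/\fp=k\llb u_1,\dots,u_n\rrb$, and its order function gives a
normalized Rees valuation of volume $1$. Thus $\mu_x(X)=1$ if and only if $X$
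has a smooth branch at $x$.
\end{prop}

\begin{proof}
The domain $G=\gr_vR$ contains the polynomial ring $H=\gr_{\ord_0}S$, which is
generated by the initial forms of the $u_j$. The image of the natural map
$\gr_\fm R\to G$ is a domain containing $H$. It has dimension $n$, so it is the
coordinate ring of a component $V$ of the tangent cone. Comparing Hilbert
functions gives (i).

To prove (ii), suppose that there is a homogeneous element
$g\in G\smallsetminus H$, and let $\delta>0$ be its degree. If
$g\notin\Frac(H)$, then $H\oplus Hg\subseteq G$, so $\vol(v)\ge2$. Otherwise
$g=p/q$, where $p,q\in H$ are coprime forms and $\deg(q)>0$. In this case
$H[g]\simeq H[Y]/(qY-p)$ is a hypersurface of degree $\deg(p)$ for the weights
$(1,\dots,1,\delta)$, and hence
\[
\vol(v)\ge\frac{\deg(p)}{\delta}=1+\frac{\deg(q)}{\delta}>1 .
\]
So $\vol(v)=1$ forces $G=H$. The maps $S/(u_1,\dots,u_n)^m\to R/\fb_m(v)$ are
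then bijective for all $m$. Since $\fm^m\subseteq\fb_m(v)$, we obtain a
surjection $\widehat{\cO_{X,x}}\to k\llb u_1,\dots,u_n\rrb$ under which $v$ is the
order function. Its kernel is a minimal prime, by dimension.

For the converse, note that $R$ embeds in the $n$-dimensional regular local ring
$\widehat{\cO_{X,x}}/\fp$, because $\fp$ is minimal. The $u_j$ generate a
reduction of the maximal ideal of this ring, so they generate the maximal ideal.
Hence the order function restricts to an extension $v$ of $\ord_0$ with center
$x$, and $R/\fb_m(v)\simeq S/(u_1,\dots,u_n)^m$ for all $m$.
\end{proof}

\section{Volume and jet-codimension}\label{s:arcs}

Let $C\subseteq X_\infty(x)$ be a closed irreducible set of finite
jet-codimension, with generic point $\gamma$. We fix an algebraically closed
field $L$ containing $k(\gamma)$, and we write the corresponding homomorphism as
\[
\gamma^*\colon R\to L\llb t\rrb,\qquad\gamma^*(f)=\sum_{i\ge0}f^{(i)}t^i .
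\]
We have $\ord_C=\ord_t\circ\gamma^*$.

\begin{defi}
For $i\ge0$, let $L_i\subseteq L$ be the field generated over $k$ by the
coefficients $f^{(l)}$ with $f\in R$ and $l<i$. We put
$d_i=\trdeg(L_{i+1}/L_i)$.
\end{defi}

Note that $L_{i+1}=L_i(y_1^{(i)},\dots,y_N^{(i)})$, and that this is the residue
field of $\pi_i(\gamma)$. Therefore
\begin{equation}\label{eq:jetcodim}
\jetcodim(C)=\sum_{i\ge0}(n-d_i).
\end{equation}
The terms of this sum are nonnegative (compare \cite[Lemma~4.3]{DL99}). To see
this in any characteristic, consider the subfield of $L(\!(t)\!)$ generated by
$L_i$, $t$ and $\gamma^*(R)$. It has transcendence degree at most $n+1$ over
$L_i$, and $\ord_t$ is a nontrivial valuation on it that is trivial on $L_i$.
The residue field has transcendence degree at most $n$ over $L_i$, and it
contains $y_1^{(i)},\dots,y_N^{(i)}$. Hence $d_i\le n$.

Since the sum \eqref{eq:jetcodim} is finite, we can define
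\[
s=\ord_C(\fm),\qquad r=\min\{i\mid d_i=n\}.
\]
We have $d_i=0$ for $i<s$, so $1\le s\le r$. We choose the linear combinations
$u_1,\dots,u_n$ of the $y_l$ general enough that \eqref{eq:noether} holds, that
$\ord_C(u_1)=s$, and that
\begin{equation}\label{eq:general}
\text{$u_1^{(i)},\dots,u_{d_i}^{(i)}$ is a transcendence basis of
$L_{i+1}/L_i$ for every $i\le r$.}
\end{equation}
This is possible. For each of the finitely many $i$, by Noether normalization,
\eqref{eq:general} holds whenever the coefficients of the linear combinations
avoid the zeros of a nonzero polynomial over $\ov{L_i}$, and a general point
with coordinates in the infinite field $k$ does so.

Theorem~\ref{t:main} will follow from the next, more precise, estimate.

\begin{prop}\label{p:radii}
Suppose that $n\ge2$, and let $\mu=\mu_x(X)$. There are integers
$\rho_1,\dots,\rho_n$ with $s=\rho_1\le\rho_j\le\rho_n=r$ for all $j$, such that
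\begin{equation}\label{eq:sum}
\jetcodim(C)\ge\rho_1+\dots+\rho_n
\end{equation}
and
\begin{equation}\label{eq:product}
\frac1{\vol(C)}\le\rho_1\cdots\rho_{n-1}
\Big(\rho_n-\Big(1-\frac1\mu\Big)\rho_1\Big).
\end{equation}
\end{prop}

\begin{proof}
For $0\le j\le n-1$, let $F_j$ be the algebraic closure in $L$ of the field
generated over $k$ by the $u_l^{(i)}$ with $l\le j$ and $i<r$. Thus $F_0=k$.
We write $F=F_{n-1}$. Since $d_i\le n-1$ for $i<r$, condition
\eqref{eq:general} shows that $F$ is the algebraic closure of $L_r$. It also
shows that $u_1^{(r)},\dots,u_n^{(r)}$ are algebraically independent over $F$.
We put
\[
\rho_1=s,\qquad\rho_j=\min\{i\mid u_j^{(i)}\notin F_{j-1}\}
\quad\text{for } 2\le j\le n .
\]
Then $s\le\rho_j\le r$ for all $j$, and $\rho_n=r$. For $1\le j\le n-1$ we have
$\trdeg(F_j/F_{j-1})\le r-\rho_j$. By \eqref{eq:jetcodim},
\[
\jetcodim(C)\ge\sum_{i<r}(n-d_i)=nr-\trdeg(F/k)
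\ge nr-\sum_{j=1}^{n-1}(r-\rho_j),
\]
which is \eqref{eq:sum}.

We next introduce a sequence of valuations. For $0\le j\le n-1$, let
$A_j=(R\otimes_kF_j)[t]$. This is a domain of dimension $n+1$, finitely
generated over $F_j$, and $\gamma^*$ extends to a homomorphism of
$F_j[t]$-algebras $A_j\to L\llb t\rrb$. Put
\[
z_j=u_j-\sum_{i<r}u_j^{(i)}t^i\qquad(1\le j\le n),
\]
so that $z_j\in A_j$ for $j\le n-1$, and $z_n\in A_{n-1}$. The series
$\gamma^*(z_j)$ has leading term $u_j^{(r)}t^r$. As the $u_j^{(r)}$ are
algebraically independent over $F$, the function $\ord_t\circ\gamma^*$ restricts
to the monomial valuation $w_r$ on $F[t,z_1,\dots,z_n]=F[t,u_1,\dots,u_n]$. In
particular, $\gamma^*$ is injective on this ring, and hence on its finite
extension $A_{n-1}$. It follows that $\ord_C$ is a valuation on $R$. We define
\[
v_0=(\ord_C)^+\ \text{ on } A_0,\qquad
v_j=\ord_t\circ\gamma^*\ \text{ on } A_j\quad(1\le j\le n-1).
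\]
All of these are integer-valued valuations centered at the point $(x,0)$, and
$\vol(v_0)=\vol(C)$.

We claim that
\begin{equation}\label{eq:step}
r\cdot\vol(v_j)\le\rho_j\cdot\vol(v_{j-1})\qquad\text{for } 1\le j\le n-1 .
\end{equation}
Let $v'$ be the base change of $v_{j-1}$ to $A_j$. Since
$v_{j-1}\le\ord_t\circ\gamma^*$ on $A_{j-1}$, we have $v'\le v_j$. Moreover
$\vol(v')=\vol(v_{j-1})$ and $v_j(z_j)=r$. By Lemma~\ref{l:compare}, it suffices
to check that $v'(z_j)\le\rho_j$. If $j=1$, then $v'$ is a Gauss extension and
the coefficient of $t^0$ in $z_1$ is $u_1$, so $v'(z_1)\le\ord_C(u_1)=\rho_1$.
If $\rho_j=r$, the assertion follows from $v'\le v_j$. Suppose finally that
$j\ge2$ and $\rho_j<r$. Choose an $F_{j-1}$-linear map
$\theta\colon F_j\to F_{j-1}$ with $\theta(1)=0$ and
$\theta(u_j^{(\rho_j)})=1$. The induced $A_{j-1}$-linear map $A_j\to A_{j-1}$
sends $\fb_\lambda(v')$ into $\fb_\lambda(v_{j-1})$ for every $\lambda$. It sends
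$z_j$ to a polynomial in $t$ with lowest term $-t^{\rho_j}$. Hence
$v'(z_j)\le\rho_j$, and \eqref{eq:step} is proved. Multiplying these
inequalities, we get
\begin{equation}\label{eq:chain}
\frac1{\vol(C)}\le\frac{\rho_1\cdots\rho_{n-1}}{r^{n-1}\vol(v_{n-1})}.
\end{equation}

We now apply Theorem~\ref{t:segment} over the field $F$, to the ring $A_{n-1}$
and the valuation $v_{n-1}$, with $r_0=s$ and $r_1=r$. It provides an extension
$\widetilde v$ of $w_s$, centered at $(x,0)$, such that
\begin{equation}\label{eq:descent}
\frac1{r^{n-1}\vol(v_{n-1})}\le r-s+\frac1{s^{n-1}\vol(\widetilde v)} .
\end{equation}
Let us identify $\widetilde v$. Since $u_j-z_j\in t^sF[t]$, the valuation $w_s$
is also monomial in $t,u_1,\dots,u_n$, with weights $(1,s,\dots,s)$. The
restriction of $\widetilde v$ to $R_F=R\otimes_kF$ therefore extends
$s\cdot\ord_0$ and has center $x$. So it is equal to $sv$, where $v$ is a
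normalized Rees valuation of $\Spec(R_F)$ at $x$. In
$\gr_{\widetilde v}A_{n-1}$, the initial forms
$\bar t,\bar u_1,\dots,\bar u_n$ are algebraically independent over $F$. On the
other hand, the initial form of any nonzero $f\in R_F$ is algebraic over
$F[\bar u_1,\dots,\bar u_n]$, as one sees by taking the terms of least value in
an integral equation for $f$ over $F[u_1,\dots,u_n]$. Hence $\bar t$ is
transcendental over $\gr_{sv}R_F$, which means that $\widetilde v=(sv)^+$. Using
Remark~\ref{r:basechange}, we obtain
\[
\vol(\widetilde v)=\vol(sv)=\vol(v)/s^n\ge\mu/s^n .
\]
Thus the right side of \eqref{eq:descent} is at most $r-s+s/\mu$. Together with
\eqref{eq:chain}, this gives \eqref{eq:product}.
\end{proof}

\begin{rmk}\label{r:curves}
The case $n=1$ is simpler. Here $\ord_C$ restricts to $s\cdot\ord_0$ on
$S=k[u_1]$, so $\ord_C/s$ is a normalized Rees valuation and
$\vol(C)\ge\mu_x(X)/s$. By \eqref{eq:jetcodim} we also have
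$\jetcodim(C)\ge r\ge s$. Hence $\vol(C)\cdot\jetcodim(C)\ge\mu_x(X)$.
\end{rmk}

We can now prove the statements made in the introduction.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $C'$ be an irreducible component of $\ov C$ with
$\jetcodim(C')=\jetcodim(C)$. The condition $\ord_\gamma(f)\ge m$ is closed in
$\gamma$, so $\fb_m(C)=\fb_m(\ov C)\subseteq\fb_m(C')$ and
$\vol(C)\ge\vol(C')$. We may thus assume that $C$ is closed and irreducible.

Let $\mu=\mu_x(X)$. If $n=1$, we use Remark~\ref{r:curves} and the inequality
$\mu\ge2-1/\mu$. If $n\ge2$, we take the $\rho_j$ from
Proposition~\ref{p:radii} and consider the $n$ positive numbers
\begin{equation}\label{eq:numbers}
\Big(2-\frac1\mu\Big)\rho_1,\quad\rho_2,\ \dots,\ \rho_{n-1},\quad
\rho_n-\Big(1-\frac1\mu\Big)\rho_1 .
\end{equation}
Their sum is $\rho_1+\dots+\rho_n\le\jetcodim(C)$, and their product is at least
$(2-1/\mu)/\vol(C)$. The theorem follows by comparing their arithmetic and
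geometric means.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:equality}]
Let $\fp$ be a smooth branch. By Proposition~\ref{p:rees}, an arc in $C_s(\fp)$
is given by $n$ arbitrary series of order at least $s$, namely the images of
$u_1,\dots,u_n$. The coefficients of order $i$ of the $y_l$ are polynomials in
the coefficients of order $\le i$ of these series. So $C_s(\fp)$ is closed and
irreducible, of jet-codimension $ns$. Its order function is $s$ times that of
the branch, so its volume is $s^{-n}$. This proves one implication.

Conversely, suppose that $\vol(C)\cdot\jetcodim(C)^n=n^n$, and keep the notation
of this section. By Theorem~\ref{t:main} we have $\mu_x(X)=1$. If $n\ge2$, then
equality holds in \eqref{eq:sum} and the numbers \eqref{eq:numbers} are all
equal. Hence
\[
r=s,\qquad\jetcodim(C)=ns,\qquad\vol(C)=s^{-n}.
\]
If $n=1$, the same follows from Remark~\ref{r:curves}. By \eqref{eq:general},
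the coefficients $u_1^{(s)},\dots,u_n^{(s)}$ are algebraically independent over
$k$, so $\ord_C$ extends $s\cdot\ord_0$. Therefore $\ord_C/s$ is a normalized
Rees valuation of volume $1$. By Proposition~\ref{p:rees}, it is the order
function of a smooth branch $\fp$.

Every element of $\fp$ is a limit of elements of $R$ on which $\ord_C$ tends to
infinity. Thus the continuous extension of $\gamma^*$ to $\widehat{\cO_{X,x}}$
vanishes on $\fp$, and $\gamma\in C_s(\fp)$. In particular, $L_{i+1}$ is
generated over $L_i$ by $u_1^{(i)},\dots,u_n^{(i)}$ for every $i$. Since
$\jetcodim(C)=ns$, formula \eqref{eq:jetcodim} gives $d_i=n$ for all $i\ge s$.
So the $u_j^{(i)}$ with $i\ge s$ are algebraically independent over $k$, and
$\gamma$ is the generic point of $C_s(\fp)$.
\end{proof}

For the two corollaries we need the following fact. If $E$ is a divisor over $X$
with center $x$, then the maximal divisorial set $C_X(E)\subseteq X_\infty(x)$,
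which is the closure of the image of the arcs that meet $E$ on a smooth model,
satisfies
\begin{equation}\label{eq:maxdiv}
\ord_{C_X(E)}=\ord_E,\qquad\jetcodim(C_X(E))=\widehat a_E(X).
\end{equation}
The second equality is \cite[Theorem~3.8]{dFEI08} in characteristic zero, and it
follows from \cite[Theorems~C and~F]{dFD20} over any perfect field.

\begin{proof}[Proof of Corollary~\ref{c:constant}]
Assertions (i) and (ii) follow from Theorem~\ref{t:main},
Proposition~\ref{p:rees}, and the first part of the proof of
Theorem~\ref{t:equality}. For the upper bound in (iii), let $v=\ord_E/q$ be a
normalized Rees valuation with $\vol(v)=\mu_x(X)$, where $q=\ord_E(\fm)$. The
divisor $E$ lies over the exceptional divisor of the blow-up of the origin in
$\Spec(S)$, with ramification index $q$. In characteristic zero, the form
$du_1\wedge\dots\wedge du_n$ therefore vanishes to order $q(n-1)+(q-1)$ along
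$E$. Hence $\widehat a_E(X)\le qn$. As $\vol(\ord_E)=\mu_x(X)/q^n$, we conclude
by \eqref{eq:maxdiv}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:ideals}]
Let $E$ be a divisor over $X$ with $a=\ord_E(\fa)>0$. Its center is $x$. The
inclusions $\fa^j\subseteq\fb_{ja}(\ord_E)$ give $e(\fa)\ge a^n\vol(\ord_E)$. By
\eqref{eq:maxdiv} and Theorem~\ref{t:main},
\[
e(\fa)\cdot\Big(\frac{\widehat a_E(X)}{\ord_E(\fa)}\Big)^n
\ge\vol(C_X(E))\cdot\jetcodim(C_X(E))^n\ge\Big(2-\frac1{\mu_x(X)}\Big)n^n .
\]
It remains to take the infimum over $E$.
\end{proof}

We end by showing that Theorem~\ref{t:main} is sharp.

\begin{eg}\label{e:sharp}
Let $n\ge2$, and let $1\le p<q$ be integers. Consider the hypersurface
\[
X=\{y_0\,y_1^p=y_2^q\}\subset\A^{n+1}=\Spec k[y_0,\dots,y_n],
\]
and let $x$ be the origin. This is a toric variety, not necessarily normal, with
torus coordinates $y_1,\dots,y_n$. Positive weights $a_1,\dots,a_n$ on these
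coordinates, with $a_0:=qa_2-pa_1>0$, define a monomial valuation $v_a$ centered
at $x$. As $X$ is a hypersurface of degree $qa_2$ for the weights
$(a_0,\dots,a_n)$, we have
\begin{equation}\label{eq:toric}
\vol(v_a)=\frac{qa_2}{a_0a_1\cdots a_n}=\frac{q}{a_0\,a_1\,a_3\cdots a_n}.
\end{equation}

The normalized Rees valuations at $x$ correspond to the compact facets of the
Newton polyhedron of $\fm$. They are the $v_a$ for which all $a_j$ are at least
$1$, with equality for $a_3,\dots,a_n$ and for at least two of $a_0,a_1,a_2$.
If $a_0=a_1=1$, then $a_2=(p+1)/q\le1$. So $a_2=1$ in every case, and
$(a_0,a_1)$ is either $(q-p,1)$ or $(1,(q-1)/p)$. The corresponding volumes are
$q/(q-p)$ and $qp/(q-1)$. Since $p(q-p)-(q-1)=(p-1)(q-p-1)\ge0$, we obtain
\[
\mu_x(X)=\frac q{q-p},\qquad 2-\frac1{\mu_x(X)}=1+\frac pq .
\]
Every rational number greater than $1$ is of the form $q/(q-p)$.

Now take $a_1=q$, $a_2=q+2p$, and $a_j=q+p$ for $3\le j\le n$, so that
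$a_0=q(q+p)$. Let $\gamma$ be the arc given by
$y_j=\sum_{i\ge a_j}c_{ji}t^i$ for $1\le j\le n$, where the $c_{ji}$ are
indeterminates, and by $y_0=y_2^q/y_1^p$. Let $C$ be the closure of $\gamma$.
Then $\ord_C=v_a$, and by \eqref{eq:toric} and the definition of
jet-codimension,
\[
\vol(C)=\frac1{q(q+p)^{n-1}},\qquad
\jetcodim(C)\le a_1+\dots+a_n=n(q+p).
\]
Thus $\vol(C)\cdot\jetcodim(C)^n\le(1+p/q)\,n^n$, and so equality holds in
Theorem~\ref{t:main}. In particular, $c_x(X)=1+p/q$.

For $p=1$, this is the product of a surface singularity of type $A_{q-1}$ with
an affine space. For $q=p+1$, it is an integral cone of degree $q$ with
$c_x(X)=2-1/q$, which shows that Corollary~\ref{c:constant}(ii) is sharp.
Finally, if $p$ is fixed and $q$ goes to infinity, then $X$ is analytically
irreducible of multiplicity $p+1$, while $c_x(X)$ tends to $1$. Hence, for
$n\ge2$, no factor that depends only on the dimension and the multiplicity can
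improve \eqref{eq:dFM}.
\end{eg}

\end{document}
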